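\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\SAT}{\mathrm{SAT}}

\title{Sharp thresholds without {\em all that}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The first question about a phase transition in a random satisfiability problem is whether it is sharp. For boolean constraints in Molloy's model \cite{molloy} the answer is a dichotomy, conjectured by Creignou and Daud\'e \cite{cd03} and stated for arbitrary constraint distributions as Theorem~1 of Istrate \cite{istrate02}. {\em A nontrivial problem has a coarse threshold if one of its constraints implies a unit clause or a relation $x\neq y$, and a sharp threshold otherwise.}

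A later version of Istrate's argument \cite{istrate05} treats uniform distributions, and Creignou and Daud\'e independently treated symmetric constraints \cite{cd04} (see also \cite{cd09}). Hatami and Molloy \cite{hm} note that both proofs extend to the whole statement. Every proof of the sharp case that we know rests on the Friedgut--Bourgain theorem \cite{friedgut}, and most of the difficulty lies inside that theorem. The $O(n/\log n)$ scaling windows of Carenini \cite{carenini1} use a strengthening of it.

For $k$-SAT with $k\geq 3$ there are now direct proofs, with polynomially smaller windows, due to Carenini \cite{carenini2} and OpenAI \cite{openai} (see the exposition \cite{gamarnik}). Zakharov \cite{zakharov} adapted the latter to NAE-$k$-SAT and hypergraph 2-coloring. These proofs exploit the fact that a clause can destroy satisfiability only if all of its $k\geq 3$ variables are forced. This fails for general constraints, which may for instance imply binary clauses.

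{\bf We have two aims:
\begin{enumerate}
\item to prove the whole dichotomy from first principles, using no sharp threshold criterion and no hypercontractive inequality;
\item to obtain from the same argument a window of $O(n/\log n)$ constraints in every sharp case.
\end{enumerate}}

The coarse cases follow together from one moment computation. For the sharp case we study the {\em lifetime} of a formula, the expected number of further random constraints needed to make it unsatisfiable. It suffices to show that the lifetime of a random formula has variance $o(n^2)$. The Efron--Stein inequality just misses this, giving $O(n^2)$. We gain a logarithm in three steps.
\begin{enumerate}
\item Fixing the value of an unused variable barely changes the lifetime (Lemma~\ref{pin}).
\item At low density the components of a random formula are small and satisfiable, so no single constraint changes the lifetime much (Lemma~\ref{sparse}).
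\item An estimate at low density controls the variance at {\em every} constant density (Lemma~\ref{variance}). This takes only Parseval's identity and a comparison of two binomial coefficients.
\end{enumerate}

Several ingredients are borrowed. Lemma~\ref{cycle} is due to Creignou and Daud\'e \cite{cd03}, as are the coarse cases for uniform distributions. Our moment computation is the one Erd\H{o}s and R\'enyi used for small subgraphs \cite{er}. Lemma~\ref{pin} is a version of the comparison between unit clauses and random constraints in \cite{friedgut,af,istrate05}. Variances of hitting times and counts of forced variables are the tools of \cite{carenini2,openai}, and decrements of the expected remaining time were studied by Aldous \cite{aldous}. Lemma~\ref{variance} uses the decomposition of \cite{hoeffding,es}, cut at logarithmic degree as in \cite{kkl}. What we believe to be new is bounding the low-degree part by passing to a subcritical formula. This is the step that replaces the Friedgut--Bourgain theorem. Everything we need is proved below.

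\section{Preliminaries}

\begin{definition}
Fix $k\geq 1$ and a probability distribution ${\cal P}$ on the nonempty relations $C\subseteq\{0,1\}^k$. The relations in its support are called {\em templates}. A {\em random constraint} on $n$ variables is a template drawn from ${\cal P}$ and applied to a uniformly random ordered $k$-tuple of distinct variables. Let $X_1,X_2,\ldots$ be independent random constraints, and put
\[
\Phi_m=X_1\wedge\cdots\wedge X_m,\qquad s(m)=\Pr[\Phi_m\in\SAT].
\]
This model is denoted $\SAT({\cal P})$. It is {\em nontrivial} if for each $a\in\{0,1\}$ some template is violated by $(a,\ldots,a)$.
\end{definition}

\begin{definition}
$\SAT({\cal P})$ has a {\em sharp threshold} if there is a function $c(n)$, bounded away from $0$, such that for every $\epsilon>0$ we have $s(M)\to 1$ when $M<(c(n)-\epsilon)n$ and $s(M)\to 0$ when $M>(c(n)+\epsilon)n$. It has a {\em coarse threshold} if, for some $M=M(n)\to\infty$, both $s(M)$ and $s(2M)$ are bounded away from $0$ and $1$.
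\end{definition}

The first notion is that of \cite{istrate02}, and the second implies the notion of coarseness used there. Throughout, $n$ is large and implicit constants depend only on ${\cal P}$.

A {\em formula} is a finite list of templates, each applied to $k$ distinct variables. If $F$ has $|F|$ constraints and $v(F)$ variables, its number of {\em repeats} is
\[
r(F)=k|F|-v(F).
\]
Two constraints are adjacent if they share a variable, and this defines connected formulas and components. Adding a constraint adjacent to one already present does not decrease $r(F)-|F|$. In particular $r(F)\geq |F|-1$ when $F$ is connected.

We need one standard first moment estimate. Put $A=ek2^k$.

\begin{lemma}\label{count}
For every integer $\ell\geq 1$ and real $\rho\geq 0$, the expected number of subformulas of $\Phi_M$ with $\ell$ constraints and at least $\rho$ repeats is at most
\[
\left(\frac{AM}{n}\right)^{\ell}\left(\frac{k\ell}{n}\right)^{\rho-\ell}.
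\]
\end{lemma}

\begin{proof}
Reveal the $k\ell$ variable occurrences of $\ell$ random constraints one at a time. Whatever the past, each repeats an earlier variable with probability at most $k\ell/n$. A union bound over sets of positions shows that at least $\rho$ repeats occur with probability at most $2^{k\ell}(k\ell/n)^\rho$ (this is trivial if $k\ell>n$). Multiply by $\binom{M}{\ell}\leq(eM/\ell)^\ell$.
\end{proof}

\section{Classifying the thresholds of generalized satisfiability problems}

\begin{definition}
A template {\em strongly depends on a literal} if it implies $x_i=a$ for some $i$ and some $a\in\{0,1\}$. It {\em strongly depends on a 2-XOR relation} if it implies $x_i\neq x_j$ for some $i,j$.
\end{definition}

\begin{theorem}\label{main}
Let $\SAT({\cal P})$ be nontrivial.
\begin{enumerate}
\item If some template strongly depends on a literal, the threshold is coarse.
\item If some template strongly depends on a 2-XOR relation, the threshold is coarse.
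\item Otherwise the threshold is sharp. Moreover, uniformly over integers $m\geq 0$ and $w\geq 1$,
\begin{equation}\label{window}
(1-s(m))\,s(m+w)=O\!\left(\frac{n}{w\log n}\right).
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{The two coarse cases}\label{coarse}

Define the {\em density} of a formula as the maximum of $r(J)/|J|$ over its nonempty subformulas $J$. In both cases there is an unsatisfiable formula of density at most $1$. (In the following constructions, unspecified positions receive fresh variables.)
\begin{enumerate}
\item Suppose $C$ implies $x_i=a$. Apply a template violated by $(a,\ldots,a)$ to $y_1,\ldots,y_k$, and force each $y_j$ to equal $a$ with its own copy of $C$.
\item Suppose $C$ implies $x_i\neq x_j$. Use three copies of $C$ to impose $x\neq y$, $y\neq z$ and $z\neq x$.
\end{enumerate}
The maximum defining the density is attained at a connected $J$, so densities below $1$ have the form $1-1/\ell$. Hence there is an unsatisfiable formula $H$ of least density $\alpha\leq 1$. We have $\alpha>0$, since a formula without repeats is satisfiable. Let $M=\lfloor n^\alpha/(6A)\rfloor$.

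Every unsatisfiable formula has a nonempty subformula $J$ with $r(J)\geq\alpha|J|$. Lemma~\ref{count} with $\rho=\alpha\ell$ therefore gives
\[
1-s(2M)\leq\sum_{\ell\geq 1}\left(\frac{2AM}{n^\alpha}\right)^\ell\leq\frac12 .
\]

For the other direction, let $h=|H|$. For $J\subseteq H$, let $\pi(J)$ be the probability that $|J|$ random constraints form, in order, a copy of $J$ under an injective renaming of variables. Then $\pi(J)=\Theta(n^{-r(J)})$, so $M^{|J|}\pi(J)=\Omega(1)$.

Let $Z$ count the $h$-tuples of distinct indices in $\{1,\ldots,M\}$ that carry a copy of $H$. Thus $\E Z=\Theta(M^h\pi(H))$. Condition on the constraints of one tuple. There are $O(M^{h-|J|})$ tuples that reuse its indices in exactly the positions $J$. By symmetry, each carries a copy of $H$ with conditional probability $0$ or $\pi(H)/\pi(J)$. Hence
\[
\E Z^2\leq \E Z\cdot\sum_{J\subseteq H}O\!\left(\frac{M^h\pi(H)}{M^{|J|}\pi(J)}\right)=O\big((\E Z)^2\big).
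\]
By Cauchy--Schwarz, $\Pr[Z>0]=\Omega(1)$. So $1/2\leq s(2M)\leq s(M)\leq 1-\Omega(1)$, which proves parts 1 and 2.

\subsection{The lifetime of a formula}

From now on we are in case 3. Let $p$ be the least probability of a template. Nontriviality has the following consequence.
\begin{quote}
$(*)$ If a set of at least $\beta n\geq 2k$ variables is given a common value, then with probability at least $p(\beta/2)^k$ a random constraint lies inside this set and is violated.
\end{quote}
Every assignment gives a common value to at least half of the variables. With $\gamma=p4^{-k}$, it follows that
\begin{equation}\label{firstmoment}
s(j)\leq 2^n(1-\gamma)^j,\qquad\mbox{and so}\qquad\sum_{j\geq n/\gamma}s(j)\leq 1/\gamma .
\end{equation}

\begin{definition}
Let $(\Psi_j)$ be an independent copy of the sequence $(\Phi_j)$. The {\em lifetime} of a conjunction $F$ of constraints and unit clauses is
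\[
\tau(F)=\sum_{j\geq 0}\Pr[F\wedge\Psi_j\in\SAT],
\]
where the probabilities are over $\Psi_j$ only.
\end{definition}

Strengthening $F$ cannot increase $\tau(F)$, and $\tau(F)=0$ when $F$ is unsatisfiable. By (\ref{firstmoment}), $\tau(F)=O(n)$. Adding a random constraint $X$ and averaging deletes the first term of the series, so
\begin{equation}\label{drift}
\E[\tau(F)-\tau(F\wedge X)]\leq 1\qquad\mbox{for every fixed }F.
\end{equation}

A unit clause may cost more than this, but on an unused variable it still costs $o(n)$. Put $\theta=n^{-1/(k+1)}$.

\begin{lemma}\label{pin}
If $F$ involves at most $n/2$ variables, $x$ is not one of them, and $a\in\{0,1\}$, then
\[
\tau(F)-\tau(F\wedge(x=a))=O(\theta n).
\]
\end{lemma}

\begin{proof}
Let $B_j$ be the set of variables equal to $1-a$ in every solution of $F\wedge\Psi_j$, with $B_j=\emptyset$ if there is no solution. The variables outside $F$ are interchangeable, so
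\[
\tau(F)-\tau(F\wedge(x=a))=\sum_j\Pr[x\in B_j]\leq\frac2n\sum_j\E|B_j|
\leq 2\theta\,\tau(F)+2\sum_j\Pr[\,|B_j|\geq\theta n\,].
\]
By $(*)$,
\[
p(\theta/2)^k\Pr[\,|B_j|\geq\theta n\,]\leq\Pr[F\wedge\Psi_j\in\SAT,\ F\wedge\Psi_{j+1}\notin\SAT].
\]
The events on the right are disjoint for different $j$. Hence $\sum_j\Pr[\,|B_j|\geq\theta n\,]=O(\theta^{-k})=O(\theta n)$.
\end{proof}

\subsection{A base case: sparse formulas}

The next lemma is the only place where we use that cases 1 and 2 do not apply.

\begin{lemma}[Creignou and Daud\'e]\label{cycle}
Every connected unsatisfiable formula $F$ has $r(F)\geq|F|+1$.
\end{lemma}

\begin{proof}
We can grow $F$ from a minimally unsatisfiable subformula, which is connected, by adding adjacent constraints. So assume that $F$ is minimally unsatisfiable.

Call a variable {\em shared} if it occurs in $q\geq 2$ constraints. It then contributes $q-1\geq q/2$ to $r(F)$. Each constraint has at least two shared variables: otherwise, since it implies no unit clause, a solution of the other constraints would extend to it. Thus $r(F)\geq|F|$. If equality holds, each constraint has exactly two shared variables and each shared variable occurs exactly twice, so $F$ is a cycle.

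In that event, project each constraint onto its two shared variables. A projection that misses $00$ or $11$ contains $01$ and $10$, as it implies no unit clause. It is not the relation $\neq$, so it misses exactly one pair.

If all projections contain $00$, setting the shared variables to $0$ extends to a solution of $F$. Otherwise remove a projection $R$ that misses only $00$. Each of the others contains the relation $=$ or the relation $\neq$, so the remaining path has two complementary solutions. At most one of them violates $R$. Either way $F$ is satisfiable, a contradiction.
\end{proof}

Let $t=\lfloor n/(2A)\rfloor$. For $m\geq 1$ define the cost of the first constraint,
\[
D_m=\tau(X_2\wedge\cdots\wedge X_m)-\tau(\Phi_m)\geq 0.
\]
By (\ref{drift}), $\E[D_m\mid X_2,\ldots,X_m]\leq 1$.

\begin{lemma}\label{sparse}
$1-s(t)=O(1/n)$ and $\E D_t^2=O(\theta n\log n)$.
\end{lemma}

\begin{proof}
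By Lemmas~\ref{count} and~\ref{cycle}, the expected number of unsatisfiable components of $\Phi_t$ with $\ell$ constraints is at most $2^{-\ell}k\ell/n$. Summing over $\ell$ gives the first claim.

Let $K$ be the component of $X_1$ in $\Phi_t$, and let $L=\lceil 2\log_2 n\rceil$. If $|K|\geq L$, then $X_1$ lies in a connected subformula with exactly $L$ constraints, which has at least $L-1$ repeats. By symmetry, requiring a subformula of size $\ell$ to contain $X_1$ multiplies the expected count by $\ell/t$. Hence
\[
\Pr[\,|K|\geq L\mbox{ or }K\notin\SAT\,]\leq
\frac Lt\,2^{-L}\frac{n}{kL}+\sum_{\ell\geq 1}\frac{\ell}{t}\,2^{-\ell}\frac{k\ell}{n}=O(n^{-2}).
\]
Since $D_t=O(n)$, this event contributes $O(1)$ to $\E D_t^2$.

Outside this event, let $U$ be a conjunction of at most $kL$ unit clauses that specifies a solution of $K$. Let $G$ consist of the other components of $\Phi_t$. Then $G$ is a subformula of $X_2\wedge\cdots\wedge X_t$, and $G\wedge U$ implies $\Phi_t$. At most $kt\leq n/2$ variables are involved, so Lemma~\ref{pin} applies to each clause of $U$ in turn:
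\[
D_t\leq\tau(G)-\tau(G\wedge U)=O(\theta n\log n).
\]
Therefore $\E D_t^2\leq O(\theta n\log n)\,\E D_t+O(1)$, and $\E D_t\leq 1$.
\end{proof}

\subsection{How to pass from sparse to dense formulas}

\begin{lemma}\label{variance}
Let $g$ be a symmetric real function of $X_1,\ldots,X_m$, and let $D=g'-g$, where $g'$ is any function of $X_2,\ldots,X_m$. If $t\leq m$, then for every integer $d$ with $1\leq d\leq t/2$,
\[
\Var g\leq\frac md\,\E D^2+m\left(\frac{2m}{t}\right)^{d}\E\big[\E[D\mid X_1,\ldots,X_t]^2\big].
\]
\end{lemma}

\begin{proof}
Choose an orthonormal basis, containing the constant $1$, for the functions of one random constraint. Expand $g$ in the product basis, and let $g_S$ collect the terms whose nonconstant factors occupy exactly the coordinates in $S$. By symmetry, $\E g_S^2$ depends only on $i=|S|$; call it $\sigma_i$. Then
\begin{equation}\label{parseval}
\Var g=\sum_{i\geq 1}\binom mi\sigma_i=\sum_{i\geq 1}\frac mi\binom{m-1}{i-1}\sigma_i .
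\end{equation}
When $1\in S$, the part of $D$ indexed by $S$ is $-g_S$. Conditioning on $X_1,\ldots,X_t$ retains exactly the parts with $S\subseteq\{1,\ldots,t\}$. By orthogonality,
\[
\sum_{i\geq 1}\binom{m-1}{i-1}\sigma_i\leq\E D^2,\qquad
\sum_{i\geq 1}\binom{t-1}{i-1}\sigma_i\leq\E\big[\E[D\mid X_1,\ldots,X_t]^2\big].
\]
Use the first inequality for the terms of (\ref{parseval}) with $i>d$. For $i\leq d$ use the second, together with
\[
\binom{m-1}{i-1}\Big/\binom{t-1}{i-1}=\prod_{j=1}^{i-1}\frac{m-j}{t-j}\leq\left(\frac{2m}{t}\right)^d.\qedhere
\]
\end{proof}

\subsection{Completing the proof}

Put $W=n/\log n$ and $\mu=\E\tau(\Phi_m)=\sum_{j\geq m}s(j)$. Since $\mu\geq w\,s(m+w)$, the bound (\ref{window}) will follow from
\begin{equation}\label{goal}
(1-s(m))\,\mu=O(W).
\end{equation}
For $m<t$ this holds by Lemma~\ref{sparse}, because $\mu=O(n)$. For $m>n/\gamma$ it holds by (\ref{firstmoment}). It is obvious when $\mu<W$. So assume $t\leq m\leq n/\gamma$ and $\mu\geq W$.

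We apply Lemma~\ref{variance} to $g=\tau(\Phi_m)$ and $D=D_m$. For its first term, $0\leq D_m\leq\tau(X_2\wedge\cdots\wedge X_m)$ and (\ref{drift}) give
\[
\E D_m^2\leq\E[\tau(X_2\wedge\cdots\wedge X_m)\,D_m]\leq\E\tau(\Phi_{m-1})\leq\mu+1 .
\]
For its second term, fix $X_1,\ldots,X_t$. Then
\[
\E[D_m\mid X_1,\ldots,X_t]=\sum_{j\geq m-t}\big(\Pr[X_2\wedge\cdots\wedge X_t\wedge\Psi_j\in\SAT]-\Pr[\Phi_t\wedge\Psi_j\in\SAT]\big).
\]
The summands are nonnegative, and their sum over {\em all} $j\geq 0$ is $D_t$. So this conditional expectation lies between $0$ and $D_t$, and Lemma~\ref{sparse} bounds its second moment.

As $2m/t=O(1)$, we can choose $d=\Theta(\log n)$ with $(2m/t)^d\leq\theta^{-1/2}$. We obtain
\[
\Var\tau(\Phi_m)=O\big(W(\mu+1)+\theta^{1/2}n^2\log n\big)=O(W\mu),
\]
where the last step uses $\theta^{1/2}n^2\log n=o(W^2)$ and $\mu\geq W$. On the other hand, $\tau(\Phi_m)=0$ with probability $1-s(m)$, so $\Var\tau(\Phi_m)\geq(1-s(m))\mu^2$. This proves (\ref{goal}), and hence (\ref{window}).

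Finally, let $m^*$ be the least $m$ with $s(m)\leq 1/2$, and put $c(n)=m^*/n$. By Lemma~\ref{sparse}, $m^*>t$, so $c(n)$ is bounded away from $0$. If $M>m^*+\epsilon n$, then (\ref{window}) with $m=m^*$ and $m+w=M$ gives $s(M)=O(1/(\epsilon\log n))$. If $M<m^*-\epsilon n$, then (\ref{window}) with $m=M$ and $m+w=m^*-1$ gives $1-s(M)=O(1/(\epsilon\log n))$. The threshold is sharp, and Theorem~\ref{main} is proved. \qed

\section{Discussion}

The proof takes place in Molloy's model itself. It needs no translation to the constant probability model, no reduction to uniform ${\cal P}$, and no separate treatment of $k=2$, a case whose proof is deferred in \cite{istrate02}.

Section~\ref{coarse} also locates every coarse threshold, at $\Theta(n^\alpha)$ constraints. The argument in \cite{istrate02} places case 1 at $\Theta(\sqrt n)$, but other exponents occur. For example, the binary templates $x_1$ and $\overline{x_1}\vee\overline{x_2}$ give $\alpha=2/3$.

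In case 3, (\ref{window}) shows that for fixed $\epsilon$ the probability $s(m)$ falls from $1-\epsilon$ to $\epsilon$ within $O(n/\log n)$ constraints. This extends the window of \cite{carenini1} to all boolean problems with a sharp threshold. It is weaker than the polynomial bounds known for particular problems \cite{carenini2,openai,zakharov}, and it does not show that $c(n)$ converges. We do not know whether every problem in case 3 has a window $O(n^{1-\delta})$ for some $\delta>0$.

\end{document}
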